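\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bL}{\bar{L}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bh}{\bar{h}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\NN}{\mathbf{N}}
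\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Two-dimensional Toda lattice]{A short proof of the tri-Hamiltonian structure of the two-dimensional Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Carlet's theorem that the two-dimensional Toda hierarchy is tri-Hamiltonian. All linear combinations of the three brackets are treated at once, and no Dirac reduction is needed.
\end{abstract}
\maketitle

\section{Introduction}

Mikhailov's two-dimensional Toda equation \cite{Mik} belongs to a hierarchy of Lax equations for a pair of difference operators, due to Ueno and Takasaki \cite{UT}. Carlet \cite{Car} proved that this hierarchy is tri-Hamiltonian. The coefficients of the operators carry three explicit compatible Poisson brackets, and the flows are generated through these brackets by the traces of the powers of the operators. In this note we give a simpler proof of his theorem, with the same brackets and the same Hamiltonians.

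The proof in \cite{Car} has four steps. An $R$-matrix in the sense of \cite{STS} is introduced, and both it and its skew-symmetric part are checked to satisfy the modified Yang--Baxter equation. The theorem of Li--Parmentier \cite{LP} and Oevel--Ragnisco \cite{OR} then supplies three brackets on an algebra of pairs of operators. Each bracket is carried to the space of Lax operators by a Dirac reduction. Finally, compatibility is proved again for the reduced brackets.

The theorem used in the second step requires a substantial computation, which De Sole, Kac and Valeri write out in \cite[Sections 2--3]{DKV}. Wu \cite{Wu} follows the route of \cite{Car} with another $R$-matrix and obtains related but different brackets. De Sole, Kac, Valeri and Wakimoto \cite{DKVW} describe two of the structures by multiplicative Poisson vertex algebras. They also give the reduced cubic bracket for a single operator, whose Jacobi identity they obtain by a long computation that they omit.

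Our proof rests on two observations. First, every linear combination of the three unreduced brackets comes from a Manin triple, once the square root of a discriminant is adjoined to the algebra. A single Jacobi identity, proved in a few lines, thus covers the three brackets and their compatibility. Second, the leading coefficient of a Lax operator can be made equal to $1$ by conjugation with a function. This gives one reduction for all the brackets. No constraint matrix has to be inverted, and compatibility is automatically preserved.

Both tools have a history. That an action of a Manin triple with coisotropic stabilizers defines a Poisson structure is known from \cite{LY,LBM,LM}. Proposition~\ref{jacobi} is an instance of this principle, and we prove it directly. For the quadratic bracket our action is the usual one by left and right multiplications, and quotients of quadratic brackets by diagonal conjugation are also familiar, see e.g.\ \cite{GSV,Izo}. The algebra and its splitting are taken from \cite{Car}, where the splitting is traced to \cite{vMM,AvM}. What we add is the action \eqref{murho}, which includes the cubic bracket, and the remark that the diagonal quotient produces exactly the three reduced tensors of \cite{Car}.

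Section 2 recalls the hierarchy and Section 3 the algebra. Section 4 proves the Jacobi identity and Section 5 carries out the reduction. Section 6 lists the brackets in coordinates, and Section 7 gives the Hamiltonian form of the flows. No result from the papers cited above is used in the proofs.

\section{The two-dimensional Toda hierarchy}

Let $\cF$ be the algebra of complex functions on $\Z$. For $\theta\in\cF$ put $\theta^\pm(n)=\theta(n\pm1)$, and let $\La$ be the shift, so that $\La\theta=\theta^+\La$. For a formal series $X=\sum_k x_k\La^k$ with $x_k\in\cF$ we put $\res X=x_0$. We write $X_{\geq0}$, $X_{<0}$, etc.\ for the sum of the terms of the indicated degrees.

The phase space $M$ consists of the pairs $\LL=(L,\bL)$ of the form
\[
L=\La+u_0+u_{-1}\La^{-1}+\cdots,\qquad
\bL=\bu_{-1}\La^{-1}+\bu_0+\bu_1\La+\cdots .
\]
Bold letters always denote pairs, and a single operator acts on both members of a pair. The hierarchy is
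\begin{equation}\label{flows}
\pa_{t_p}\LL=[(L^p)_{\geq0},\LL],\qquad
\pa_{\bt_p}\LL=[(\bL^p)_{<0},\LL],\qquad p\geq1 .
\end{equation}
For $p=0$ both right-hand sides vanish. These vector fields are tangent to $M$, as one sees by counting degrees and using $[L^p,L]=[\bL^p,\bL]=0$.

Our Poisson brackets will be defined on the algebra $\cP$ of polynomials in the coordinates $u_i(n)$, $\bu_j(n)$, where $i\leq0$, $j\geq-1$ and $n\in\Z$.

\section{The algebra of pairs of difference operators}

Let $\cA^+$ and $\cA^-$ be the algebras of series with degrees bounded above and below, respectively. Put $\cA^0=\cA^+\cap\cA^-$ and $\fA=\cA^+\oplus\cA^-$. The pairs $\XX=(X,\bX)$ in which every coefficient has finite support form a two-sided ideal $\fI$ of $\fA$. On this ideal we define
\[
\tr\XX=\sum_{n\in\Z}(\res X+\res\bX)(n).
\]
Then $\tr\XX\YY=\tr\YY\XX$ for $\XX\in\fI$ and $\YY\in\fA$. Whenever we take the trace of a product, one of the factors is understood to lie in $\fI$.

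Consider the subspaces
\begin{align*}
\fa_1&=\{(B,B):B\in\cA^0\},& \fa_2&=(\cA^+)_{<0}\oplus(\cA^-)_{\geq0},\\
\fb_1&=\{(D,-D):D\in\cA^0\},& \fb_2&=(\cA^+)_{\leq0}\oplus(\cA^-)_{>0}.
\end{align*}
We have $\fA=\fa_1\oplus\fa_2=\fb_1\oplus\fb_2$. Explicitly,
\begin{equation}\label{split}
\begin{aligned}
\XX&=(B,B)+\big((X-\bX)_{<0},(\bX-X)_{\geq0}\big),& B&=X_{\geq0}+\bX_{<0},\\
\XX&=(D,-D)+\big((X+\bX)_{\leq0},(X+\bX)_{>0}\big),& D&=X_{>0}-\bX_{\leq0},
\end{aligned}
\end{equation}
and all four projections preserve $\fI$. For $s=1,2$,
\begin{equation}\label{rel}
[\fa_s,\fa_s]\subset\fa_s,\quad [\fa_s,\fb_s]\subset\fb_s,\quad
[\fb_s,\fb_s]\subset\fa_s,\quad \tr(\fa_s\fb_s)=0 .
\end{equation}
For $s=1$ this is a matter of signs. For $s=2$ it is a matter of degrees, the third inclusion using also that $\cF$ is commutative.

Fix $a,b,c\in\CC$. At an arbitrary point $\LL=(L,\bL)$ of $\fA$ put
\[
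q_L(X)=aX+b(LX+XL)+cLXL,\qquad q(\XX)=\big(q_L(X),q_{\bL}(\bX)\big).
\]
With $\XX\in\fA$ we associate the two-sided series
\[
Q=q_L(X)-q_{\bL}(\bX),\qquad C=[L,X]+[\bL,\bX],
\]
and the element of $\fA$
\begin{equation}\label{P}
P(\XX)=\big([L,Q_{<0}]-q_L(C_{\leq0}),\ -[\bL,Q_{\geq0}]-q_{\bL}(C_{>0})\big).
\end{equation}
Write $P=aP_1+2bP_2+cP_3$. Then $P_1$, $P_2$, $P_3$ are, term by term, the linear, quadratic and cubic tensors of \cite[Section 4]{Car}.

\section{A Manin triple and the Jacobi identity}

Adjoin to $\fA$ a formal central element $\ep$:
\[
\fD=\fA\oplus\ep\fA,\qquad \ep^2=\Delta:=b^2-ac .
\]
The formula $\tau(\XX+\ep\YY)=\tr\YY$ defines a trace on the ideal $\fI\oplus\ep\fI$. Moreover
\[
\fD=\fD_1\oplus\fD_2,\qquad \fD_s=\fa_s\oplus\ep\fb_s ,
\]
and by \eqref{rel} each $\fD_s$ is a Lie subalgebra with $\tau(\fD_s\fD_s)=0$.

At each point $\LL$ define linear maps $\mu:\fA\to\fD$ and $\rho:\fD\to\fA$ by
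\begin{equation}\label{murho}
\mu(\XX)=q(\XX)+\ep[\LL,\XX],\qquad
\rho(\XX+\ep\YY)=[\XX,\LL]+q(\YY).
\end{equation}
The trace is cyclic and $q$ commutes with $[\LL,\cdot\,]$. Therefore
\begin{equation}\label{adj}
\tr\big(\XX\rho(\xi)\big)=\tau\big(\mu(\XX)\xi\big),\qquad \rho\circ\mu=0 .
\end{equation}
Write $\mu=\mu_1+\mu_2$, where $\mu_s$ takes values in $\fD_s$. By \eqref{split},
\[
\mu_2(\XX)=(Q_{<0},-Q_{\geq0})+\ep(C_{\leq0},C_{>0}),
\]
so that
\begin{equation}\label{two}
P=-\rho\circ\mu_2=\rho\circ\mu_1 .
\end{equation}
The last expression is a second formula for $P$, namely
\begin{equation}\label{P'}
\begin{gathered}
P(\XX)=[B,\LL]+q(D,-D),\\
B=q_L(X)_{\geq0}+q_{\bL}(\bX)_{<0},\qquad D=[L,X]_{>0}-[\bL,\bX]_{\leq0}.
\end{gathered}
\end{equation}

For a constant $\xi\in\fD$ let $\pa_\xi$ be the derivative along the vector field $\LL\mapsto\rho(\xi)$.

\begin{lemma}\label{key}
\textup{(i)} The image of $\mu$ is closed under multiplication, and $\tau$ vanishes on every product $\mu(\XX_1)\cdots\mu(\XX_k)$ with some $\XX_i\in\fI$.

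\textup{(ii)} $[\pa_\xi,\pa_\eta]=-\pa_{[\xi,\eta]}$ for all $\xi,\eta\in\fD$.
\end{lemma}

\begin{proof}
Since $\tau(\mu(\XX))=\tr[\LL,\XX]=0$ for $\XX\in\fI$, it suffices to prove
\begin{equation}\label{ids}
\mu(\XX)\mu(\YY)=\mu\big(\XX\,q(1)\,\YY\big),\qquad
\pa_\xi\rho(\eta)-\pa_\eta\rho(\xi)=-\rho([\xi,\eta]).
\end{equation}
These identities are polynomial in $a,b,c$, so we may assume $c\neq0$. With $\NN=b+c\LL$ we have
\[
c\,q(\XX)=\NN\XX\NN-\Delta\XX,\qquad c\,\mu(\XX)=(\NN-\ep)\XX(\NN+\ep).
\]
The first identity in \eqref{ids} follows, because $(\NN+\ep)(\NN-\ep)=c\,q(1)$.

The second is bilinear and skew-symmetric, so there are two cases. If $\xi\in\fA$, then $\pa_\eta\rho(\xi)=[\xi,\rho(\eta)]$. By the Leibniz rule for $[\xi,\cdot\,]$ this equals $\pa_\xi\rho(\eta)+\rho([\xi,\eta])$. If $\xi=\ep\XX$ and $\eta=\ep\YY$, then $\pa_\xi\NN=\NN\XX\NN-\Delta\XX$, and hence
\[
c\,\pa_\xi\rho(\eta)=\NN\XX\NN\YY\NN+\NN\YY\NN\XX\NN-\Delta(\XX\YY\NN+\NN\YY\XX).
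\]
Exchanging $\XX$ with $\YY$ and subtracting leaves $-\Delta[[\XX,\YY],\NN]=-c\,\rho([\xi,\eta])$.
\end{proof}

We keep the names $u_i(n)$, $\bu_j(n)$, now with $i,j\in\Z$, for the coordinates on $\fA$. Let $\fA^\times$ be the set on which no $u_1(n)$ vanishes. Let $\cR$ be the algebra of polynomials in the coordinates and the inverses $u_1(n)^{-1}$. For $f\in\cR$ define $df\in\fI$ by requiring that $\tr(df\,\YY)$ be the derivative of $f$ in the direction $\YY$. On $\fA^\times$ put
\[
V_g=P(dg),\qquad \{f,g\}=V_gf=\tr\big(df\,P(dg)\big),\qquad f,g\in\cR .
\]
On each subspace $(\cA^+)_{\leq k}\oplus(\cA^-)_{\geq-k}$ this trace, like those below, is a fixed finite sum of Laurent monomials. It can therefore be differentiated term by term in any direction.

\begin{prop}\label{jacobi}
For $\XX\in\fI$ and $\YY\in\fA$ we have $\tr(\XX P(\YY))=-\tr(\YY P(\XX))$. For $f,g,h\in\cR$,
\[
V_h\{f,g\}+V_f\{g,h\}+V_g\{h,f\}=0 .
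\]
\end{prop}

\begin{proof}
By \eqref{adj}, \eqref{two} and $\tau(\fD_s\fD_s)=0$,
\[
\tr\big(\XX P(\YY)\big)=\tau\big(\mu_2(\XX)\mu_1(\YY)\big).
\]
Adding the same expression with $\XX$ and $\YY$ exchanged gives $\tau(\mu(\XX)\mu(\YY))$, which vanishes by Lemma~\ref{key}(i).

Now write $\mu_f=\mu(df)=\xi_f+\eta_f$ with $\xi_f\in\fD_1$ and $\eta_f\in\fD_2$. Then
\[
V_f=\rho(\xi_f)=-\rho(\eta_f),\qquad \{f,g\}=\tau(\eta_f\xi_g),\qquad
\pa_\xi f=\tau(\mu_f\xi).
\]
The splitting of $\fD$ does not depend on $\LL$, and $\tau(\fD_s\fD_s)=0$. Hence
\[
V_h\{f,g\}=\tau\big((V_h\mu_f)\,\xi_g\big)+\tau\big(\eta_f\,(V_h\mu_g)\big).
\]
Fix a point, and regard the values of $\xi_f,\eta_f,\dots,\xi_h,\eta_h$ there as constants. At that point the right-hand side equals $-\pa_{\eta_h}\pa_{\xi_g}f+\pa_{\xi_h}\pa_{\eta_f}g$. Summing over the cyclic permutations of $f,g,h$ and using Lemma~\ref{key}(ii), we get
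\[
\sum_{\mathrm{cyc}}V_h\{f,g\}
=\sum_{\mathrm{cyc}}[\pa_{\xi_g},\pa_{\eta_h}]f
=-\sum_{\mathrm{cyc}}\tau\big((\xi_f+\eta_f)[\xi_g,\eta_h]\big).
\]
On the other hand, expand the cyclically invariant expression $\tau(\mu_f[\mu_g,\mu_h])$ into eight terms. The terms with three $\xi$'s or three $\eta$'s vanish, and the other six are those of the last sum. That sum is therefore $\tau(\mu_f[\mu_g,\mu_h])$, which is zero by Lemma~\ref{key}(i).
\end{proof}

\section{Three compatible Poisson structures for the hierarchy}

The nowhere vanishing functions $\phi\in\cF$ act on $\fA$ by $\LL\mapsto\phi\LL\phi^{-1}$. These automorphisms preserve the degrees and the trace. Hence the bracket of two invariant elements of $\cR$ is invariant.

Given $\LL\in\fA^\times$, choose such a $\phi$ with $\phi^+=u_1\phi$. It is unique up to a constant factor, and the coefficient of $\La$ in $\phi L\phi^{-1}$ is $1$. For $f\in\cP$ put
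\[
\hat f(\LL)=f(\phi\LL\phi^{-1}).
\]
Each ratio $\phi(n)/\phi(m)$ is a Laurent monomial in the values of $u_1$. Thus $\hat f$ is an invariant element of $\cR$ which equals $f$ on $M$, and $f\mapsto\hat f$ is an algebra homomorphism. It does not depend on $a,b,c$. Define
\begin{equation}\label{red}
\{f,g\}^{\red}=\{\hat f,\hat g\}\big|_M
=a\{f,g\}_1+2b\{f,g\}_2+c\{f,g\}_3,\qquad f,g\in\cP .
\end{equation}

\begin{thm}\label{main}
For all $a,b,c\in\CC$, formula \eqref{red} defines a Poisson bracket on $\cP$. In other words, $\{\,,\}_1$, $\{\,,\}_2$ and $\{\,,\}_3$ are compatible Poisson brackets.
\end{thm}

\begin{proof}
Only the Jacobi identity remains to be proved. The union of the orbits through $M$ is
\[
H=\fA^\times\cap\big((\cA^+)_{\leq1}\oplus(\cA^-)_{\geq-1}\big).
\]
Let $h\in\cP$. Invariance gives $\tr(d\hat h\,[\theta,\LL])=0$ for all $\theta\in\cF$, that is,
\begin{equation}\label{inv}
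\res C=0\quad\text{for }\XX=d\hat h .
\end{equation}
So in \eqref{P} the series $C_{\leq0}$ has only degrees $\leq-1$, while $C_{>0}$ has only degrees $\geq1$. At a point of $H$ the two components of \eqref{P} then have only degrees $\leq1$ and $\geq-1$, respectively. Thus $V_{\hat h}$ is tangent to $H$.

Let $w=\{f,g\}^{\red}$. The invariant functions $\hat w$ and $\{\hat f,\hat g\}$ agree on $M$, hence on $H$. Therefore, on $M$,
\[
\{w,h\}^{\red}=V_{\hat h}\hat w=V_{\hat h}\{\hat f,\hat g\},
\]
and the cyclic sum vanishes by Proposition~\ref{jacobi}.
\end{proof}

We now compute the tensors of these brackets, in order to identify them with those of \cite{Car}. Fix a point of $M$ and $g\in\cP$. Let $\XX=dg$, and write the corresponding series $C_{\leq0}$ as $\kappa+\gamma\La^{-1}+\cdots$. The only variables of $\hat g$ besides those of $g$ are the $u_1(n)$. Hence
\[
d\hat g=\XX-(\La^{-1}\alpha,0)
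\]
for a finitely supported $\alpha\in\cF$, and \eqref{inv} for $\hat g$ says that $\alpha-\alpha^-=\kappa$.

Apply \eqref{P'} to $(\La^{-1}\alpha,0)$. We find $D=0$ and $B\in c\alpha\La+\cF$. So $V_{\hat g}$ is one of the vectors
\begin{equation}\label{theta}
P(\XX)+[\LL,\,c\alpha\La+\theta],\qquad\theta\in\cF .
\end{equation}
All these vectors are therefore tangent to $H$, and by invariance $\hat f$ has the same derivative $\{f,g\}^{\red}$ along each of them. By \eqref{P}, the coefficient of $\La$ in the first component of \eqref{theta} is
\begin{multline*}
\theta^+-\theta+c\alpha(u_0-u_0^+)-b(\kappa^++\kappa)-c(u_0^+\kappa^++u_0\kappa+\gamma^+)\\
=\theta^+-\theta-b(\alpha^+-\alpha^-)-c(u_0^+\alpha^+-u_0\alpha^-+\gamma^+).
\end{multline*}
Choose $\theta$ so that this vanishes. Then \eqref{theta} is tangent to $M$, and the derivative of $\hat f$ along it is that of $f$. This proves the following statement.

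\begin{prop}\label{tensors}
For $k=1,2,3$ we have $\{f,g\}_k=\tr\big(df\,P_k^{\red}(dg)\big)$, where
\begin{align*}
P_1^{\red}(\XX)&=P_1(\XX),\\
P_2^{\red}(\XX)&=P_2(\XX)+\tfrac12[\LL,\alpha+\alpha^-],\\
P_3^{\red}(\XX)&=P_3(\XX)+[\LL,\alpha\La+\beta]
\end{align*}
are tangent to $M$, and
\[
\alpha(n)=\sum_{m\leq n}(\res C)(m),\qquad
\beta^+-\beta=u_0^+\alpha^+-u_0\alpha^-+\gamma^+ .
\]
The additive constant in $\beta$ has no effect.
\end{prop}

These are the three reduced tensors of \cite[Section 5]{Car}. There $\alpha$, $\beta$, $\gamma$ have the same meaning, $\alpha+\alpha^-$ is called $\zeta$, and $\alpha\La+\beta$ is called $\mathcal Z$. The third tensor is written there with each term projected onto the tangent space of $M$. This does not change the sum, which is already tangent.

\section{The brackets in coordinates}

The formulas of this section are not needed in the proofs. Regard operators as matrices, with $L_{n,n+i}=u_i(n)$ and $\bL_{n,n+j}=\bu_j(n)$. Write $1_S$ for $1$ if the condition $S$ holds and for $0$ otherwise, and put $\chi_{kl}(n)=1_{k\leq n}-1_{l\leq n}$.

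Let each of $F$, $G$ be $L$ or $\bL$, and let $F_{ij}$, $G_{kl}$ be coordinates on $M$. The differential $dG_{kl}$ is the matrix unit $E_{lk}$, placed in the component of $G$. For it we have $C=[G,E_{lk}]$ and $Q=\pm q_G(E_{lk})$, with the plus sign if $G=L$. Hence
\[
\alpha(n)=G_{kl}\,\chi_{kl}(n),\qquad
\gamma(n+1)=G_{k+1,l}\,\de_{nk}-G_{k,l-1}\,\de_{n,l-1}.
\]
The bracket of $F_{ij}$ with $G_{kl}$ is the $(i,j)$ entry, in the component of $F$, of the corresponding vector in Proposition~\ref{tensors}. We read it off from \eqref{P}.

\medskip
\noindent\emph{First bracket.}
\begin{align*}
\{L_{ij},L_{kl}\}_1&=\de_{il}L_{kj}-\de_{kj}L_{il},\\
\{L_{ij},\bL_{kl}\}_1&=1_{l>k}(\de_{il}L_{kj}-\de_{kj}L_{il})+\de_{il}\bL_{kj}-\de_{kj}\bL_{il},\\
\{\bL_{ij},\bL_{kl}\}_1&=(1_{j>i}-1_{l\leq k})(\de_{il}\bL_{kj}-\de_{kj}\bL_{il}).
\end{align*}

\noindent\emph{Second bracket.} With $\omega=1_{j\leq l\leq i}-1_{j\leq k\leq i}$ and $\bar\omega=1_{k\leq j\leq l}-1_{k\leq i\leq l}$,
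\begin{align*}
\{L_{ij},L_{kl}\}_2&=\omega L_{ij}L_{kl}+(1_{l>j}-1_{k<i})L_{il}L_{kj},\\
\{L_{ij},\bL_{kl}\}_2&=\omega L_{ij}\bL_{kl}+\de_{il}\sum_{r<i}\bL_{kr}L_{rj}-\de_{kj}\sum_{r>j}L_{ir}\bL_{rl},\\
\{\bL_{ij},\bL_{kl}\}_2&=\bar\omega\bL_{ij}\bL_{kl}+(1_{l<j}-1_{k>i})\bL_{il}\bL_{kj}.
\end{align*}

\noindent\emph{Third bracket.} With the upper sign for $F=L$ and the lower sign for $F=\bL$,
\begin{align*}
\{F_{ij},F_{kl}\}_3=\Omega(F,F)\pm\sum_r\big(&(1_{r>j}-1_{r\geq k})F_{ir}F_{rl}F_{kj}\\
&+(1_{r\leq l}-1_{r<i})F_{il}F_{kr}F_{rj}\big),\\
\{L_{ij},\bL_{kl}\}_3=\Omega(L,\bL)+\sum_r\big(&(1_{r<i}\bL_{il}+1_{r\leq l}L_{il})\bL_{kr}L_{rj}\\
&-(1_{r>j}\bL_{kj}+1_{r\geq k}L_{kj})L_{ir}\bL_{rl}\big).
\end{align*}
Here $\Omega(F,G)=[F,\alpha\La+\beta]_{ij}$. Since $\beta(j)-\beta(i)=\sum_n\chi_{ij}(n)(\beta^+-\beta)(n)$,
\begin{align*}
\Omega(F,G)={}&G_{kl}\big(F_{i,j-1}\,\chi_{kl}(j-1)-F_{i+1,j}\,\chi_{kl}(i)\big)\\
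&-F_{ij}\big(G_{k,l-1}\,\chi_{ij}(l-1)-G_{k+1,l}\,\chi_{ij}(k)\big)\\
&+F_{ij}G_{kl}\sum_nu_0(n)\big(\chi_{ij}(n-1)\chi_{kl}(n)-\chi_{ij}(n)\chi_{kl}(n-1)\big).
\end{align*}

All the sums are finite. The brackets are local: for fixed $j-i$ and $l-k$ they vanish when $|i-k|$ is large. Replacing $(i,j,k,l)$ by $(n,n+i,m,m+j)$ gives the formulas of \cite[Section 6]{Car}.\footnote{Up to a misprint in the arXiv text: in the first sum of $\{u_i(n),\bu_j(m)\}_3$ the range $k+1\leq l\leq1$ should read $i+1\leq l\leq1$. The tensor $P_3^{\red}$ is stated correctly there.}

\section{Hamiltonian form of the flows}

For $p\geq0$ the Hamiltonians are the formal sums $h_p=\sum_nh_p(n)$ and $\bh_p=\sum_n\bh_p(n)$ of the polynomials
\[
h_p(n)=\frac{(\res L^{p+1})(n)}{p+1},\qquad
\bh_p(n)=\frac{(\res\bL^{p+1})(n)}{p+1}.
\]
Their brackets with $f\in\cP$ are taken term by term.

Residues are invariant under conjugation by functions, so the same formulas give the invariant extensions of these polynomials to $H$. The vector $V_{\hat f}$ is tangent to $H$ and lies in $\fI$. Hence only finitely many terms contribute. With $\YY=(L^p,0)$, Proposition~\ref{jacobi} gives, on $M$,
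\[
\{f,h_p\}^{\red}=-\sum_nV_{\hat f}\,h_p(n)=-\tr\big(\YY P(d\hat f)\big)=\tr\big(d\hat f\,P(\YY)\big).
\]
In formula \eqref{P'} for $P(\YY)$ we have $D=0$ and $B=(aL^p+2bL^{p+1}+cL^{p+2})_{\geq0}$. Since the vector fields \eqref{flows} are tangent to $M$, we obtain
\[
\{f,h_p\}^{\red}=(a\,\pa_{t_p}+2b\,\pa_{t_{p+1}}+c\,\pa_{t_{p+2}})f .
\]
For $\bh_p$ take $\YY=(0,\bL^p)$. Then $D=0$ and $B=(a\bL^p+2b\bL^{p+1}+c\bL^{p+2})_{<0}$, which gives the same identity with $\bt$ in place of $t$. Comparing the coefficients of $a$, $b$ and $c$ completes the proof of Carlet's theorem.

\begin{thm}
With respect to the three compatible Poisson brackets of Theorem~\ref{main} and Proposition~\ref{tensors}, the flows \eqref{flows} satisfy, for every $f\in\cP$,
\begin{align*}
\pa_{t_p}f&=\{f,h_p\}_1=\{f,h_{p-1}\}_2=\{f,h_{p-2}\}_3,\\
\pa_{\bt_p}f&=\{f,\bh_p\}_1=\{f,\bh_{p-1}\}_2=\{f,\bh_{p-2}\}_3 .
\end{align*}
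Here $p\geq1$ for the first two brackets and $p\geq2$ for the third.
\end{thm}

\section{Conclusion}

The Jacobi identity used nothing about the two splittings except \eqref{rel}. The inclusion $[\fb_s,\fb_s]\subset\fa_s$ takes the place of the Yang--Baxter equation for the skew-symmetric part of the $R$-matrix.

The reduction used the orders of the Lax operators in two places: to make $\hat f$ a Laurent polynomial, and in the degree count after \eqref{inv}. For operators of higher order that count fails for the cubic term, so the argument does not give a third bracket for the bigraded hierarchies.

\end{document}
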